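\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\title[Finite propagation unitary operators]{Homotopy type of the space of finite propagation unitary operators on $\Z^d$ and on spaces of finite asymptotic dimension}
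\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato, Kishimoto and Tsutaya described the homotopy type of the space of finite propagation unitary operators on $\ell^2(\Z)$. We determine the weak homotopy type of this space on $\Z^d$ for every $d$, and more generally on every metric space of bounded geometry and finite asymptotic dimension whose balls grow uniformly. The space is neither stabilized nor completed. On $\Z^d$ it is the product of a space in the connective $K$-theory spectrum, rational Eilenberg--MacLane spaces, and a $2$-torsion space which is non-trivial exactly for $d\ge6$. Its inclusion into the unitary group of the uniform Roe algebra of $\Z^d$ is a weak equivalence exactly for $d\le2$.
\end{abstract}

\maketitle

\section{Introduction}

An operator on $\ell^2(X)$, for a discrete metric space $X$, has propagation $\le L$ if its $(x,y)$-entry vanishes whenever $x$ and $y$ are at distance greater than $L$. A unitary operator of finite propagation is one time step of a quantum walk on $X$, so the topology of these operators governs the deformations of quantum walks and of their families. Let $\mathcal U(X)$ be the direct limit over $L$ of the spaces of unitary operators of propagation $\le L$, each with the norm topology.

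Gross, Nesme, Vogts and Werner \cite{GNVW} proved $\pi_0(\mathcal U(\Z))\cong\Z$. Kato, Kishimoto and Tsutaya \cite{KKT1} then obtained the decomposition
\begin{equation}\label{KKT}
\mathcal U(\Z)\simeq\Z\times B\UU(\infty)\times\overset{\circ}{\prod_{n\ge1}}K(\ell^\infty(\Z)_S,2n-1),
\end{equation}
where $\ell^\infty(\Z)_S$ is the group of shift coinvariants of bounded integer sequences and the circle indicates the weak product. Their proof factors an operator of index zero into two block diagonal operators. In \cite{KKT2} they note that this method does not seem to extend to $\Z^d$ for $d\ge2$, and turn to the unitary group of the norm completion, the uniform Roe algebra $C^*_u(\Z^d)$. They identify its homotopy groups with $K$-groups and find its homotopy type for $d\le2$. Such $K$-groups are related to uniformly finite homology in \cite{BDGW}, and they are computed for all $\Z^d$ in \cite{FA}. These results do not determine $\mathcal U(\Z^d)$, because polar decomposition destroys finite propagation. Indeed, Read \cite{R} showed in the translation invariant setting that finite propagation forces some topological invariants to vanish.

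In this article, we treat $\mathcal U(\Z^d)$ itself for all $d$. We begin with the homotopy groups. Let $H_p^{\uf}(X)$ denote the integral uniformly finite homology of Block and Weinberger \cite{BW}, and put
\[
V_{d,n}=\bigoplus_{\substack{0\le p\le\min\{d-1,\,n+1\}\\ p\equiv n+1\bmod 2}}H^{\uf}_p(\Z^d).
\]

\begin{theorem}\label{main 1}
For $d\ge1$ and $n\ge0$, there is an isomorphism
\[
\pi_n(\mathcal U(\Z^d))\cong V_{d,n}\oplus
\begin{cases}
\Z& n=d-1+2k\text{ with }k\ge0\\
\Z/2^k& n=d-4-2k\text{ with }k\ge1\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We will see in Lemma \ref{homology} that each summand of $V_{d,n}$ is a $\Q$-vector space of dimension $2^{\aleph_0}$. Note that $H_0^{\uf}(\Z)=\ell^\infty(\Z)_S$.

To describe the homotopy type, let $KU$ and $ku$ be the periodic and the connective complex $K$-theory spectra, and put $E_d=\Omega^\infty\Sigma^{d-1}ku$. Thus $E_1,\dots,E_5$ are $\Z\times B\UU(\infty)$, $\UU(\infty)$, $B\UU(\infty)$, $\mathrm{SU}(\infty)$ and $B\mathrm{SU}(\infty)$. Writing $P_j$ for the $j$-th Postnikov section, which is a point if $j<0$, we define a space of based maps
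\[
T_d=\begin{cases}
\Map_*(\RP^\infty,P_{d-4}B\UU(\infty))&d\text{ even}\\
\Map_*(\RP^\infty,P_{d-4}\UU(\infty))&d\text{ odd.}
\end{cases}
\]

\begin{theorem}\label{main 2}
For every $d\ge1$, there is a weak homotopy equivalence
\[
\mathcal U(\Z^d)\simeq E_d\times T_d\times\overset{\circ}{\prod_{n\ge0}}K(V_{d,n},n).
\]
\end{theorem}

For $d=1$ the right hand side is that of \eqref{KKT}. The space $T_d$ is weakly contractible for $d\le5$, while $T_6\simeq\Z/2$ and $T_7\simeq\RP^\infty$. The following corollary shows that $T_d$ measures the failure of polar decomposition.

\begin{corollary}\label{comparison}
\begin{enumerate}
\item The inclusion of $\mathcal U(\Z^d)$ into the unitary group of $C^*_u(\Z^d)$ is a weak homotopy equivalence if $d\le2$. If $d\ge3$, it misses a component.
\item The inclusion of $\mathcal U(\Z^d)$ into the stable general linear group of the algebra of finite propagation operators is a weak homotopy equivalence if and only if $d\le5$.
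\end{enumerate}
\end{corollary}

These results follow from one formula for general metric spaces. In Section \ref{section assembly} we define a connective spectrum $M_X$ whose integral homology is $H^{\uf}_*(X)$. Let $\mathbf f$ be the fiber of $ku\to KU$, and let $\mathbf t=F(\RP^\infty,\mathbf f)$ be the spectrum of based maps.

\begin{theorem}\label{main 3}
Let $X$ be a metric space of bounded geometry and finite asymptotic dimension such that $\inf_x|B(x,r)|\to\infty$ as $r\to\infty$. Then there is a weak homotopy equivalence of loop spaces
\[
\mathcal U(X)\simeq\Omega^{\infty+1}\big((ku\vee\mathbf t)\wedge M_X\big).
\]
Without the condition on balls, the same formula holds for the stabilized group.
\end{theorem}

The condition on balls holds for every infinite connected graph, so the theorem covers, for instance, all infinite hyperbolic groups and all infinite polycyclic groups. We work with weak homotopy types throughout, and do not consider whether $\mathcal U(X)$ has the homotopy type of a CW complex.

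The proof has four steps. Section \ref{section stability} reduces the problem to the stabilized group. Section \ref{section indefinite} contains the key point, a cancellation argument which compares this group with the unitary group of an indefinite form. The indefinite group is accessible to hermitian $K$-theory, for which Section \ref{section assembly} proves an assembly theorem. Section \ref{section proof} identifies the result by Karoubi periodicity. We specialize to $\Z^d$ in Section \ref{section lattice}. For related uses of algebraic $K$-theory in the study of quantum cellular automata, see \cite{JY,L}.

\section{Stability}\label{section stability}

In this section, we fix notation and show that passing to matrices does not change the weak homotopy type of $\mathcal U(X)$.

\subsection{Finite propagation operators}

We write $B(x,r)$ for a closed ball and put $N_r(Y)=\bigcup_{y\in Y}B(y,r)$. Bounded geometry means that $\sup_x|B(x,r)|<\infty$ for all $r$. The asymptotic dimension of $X$ is at most $m$ if for every $r$ there is an \emph{$r$-cover}
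\[
X=U_0\cup\dots\cup U_m.
\]
By this we mean that each $U_i$ is a union of uniformly bounded sets, called pieces, and that points in different pieces of $U_i$ are at distance $>r$. We always assume that $X$ has bounded geometry and asymptotic dimension $\le m$.

Let $A$ be the $*$-algebra of bounded finite propagation operators on $\ell^2(X)$, and let $\bar A=C^*_u(X)$ be its norm closure. For a compact polyhedron $P$, put $\bar A^P=C(P,\bar A)$, and let $A^P\subset\bar A^P$ consist of the maps of uniformly bounded propagation. The letter $R$ stands for $A$ or $\bar A$. We denote by $\UU_N(R)$ and $\GL_N(R)$ the simplicial groups whose $n$-simplices are the unitary and the invertible $N\times N$ matrices over $R^{\Delta^n}$. We treat them as spaces, a map from $P$ being a matrix over $R^P$. The index $\infty$ denotes the union over $N$. A compact subset of $\mathcal U(X)$ lies in one term of the direct limit, so $\UU_1(A)$ is the singular complex of $\mathcal U(X)$.

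\subsection{The stabilizing map}

The next lemma is proved by a peeling argument familiar from the theory of hyperfinite graphs; compare \cite[Proposition 2.1]{E}.

\begin{lemma}\label{partition}
For any $L,\epsilon>0$, there is a partition of $X$ into uniformly bounded sets $T_j=Y_j\sqcup Z_j$ such that $|Z_j|\le\epsilon|Y_j|$ and points of different $Y_j$ are at distance $>L$.
\end{lemma}

\begin{proof}
Take $l$ with $(1+\epsilon)^l>m+1$, and take a $2lL$-cover. Let $F\subset X$ be finite and non-empty. Some $U_i$ contains at least $|F|/(m+1)$ points of $F$, so for some $0\le k<l$,
\[
|N_{(k+1)L}(U_i)\cap F|\le(1+\epsilon)|N_{kL}(U_i)\cap F|.
\]
The $lL$-neighborhoods of the pieces of $U_i$ are disjoint. Hence there is a piece $C$ for which $Y=N_{kL}(C)\cap F$ is non-empty and $T=N_{(k+1)L}(C)\cap F$ satisfies $|T|\le(1+\epsilon)|Y|$. We have $N_L(Y)\cap F\subset T$. Removing $T$ from $F$ and repeating, we get a partition of $F$ as required, with a diameter bound independent of $F$.

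Now exhaust $X$ by finite sets. For each $x$, only finitely many pairs $(T,Y)$ with $x\in T$ satisfy the diameter bound. Along a diagonal subsequence the pair containing any given point is eventually constant, and these limit pairs partition $X$.
\end{proof}

\begin{proposition}\label{stability}
If $\inf_x|B(x,r)|\to\infty$, then $\UU_1(A)\to\UU_\infty(A)$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $u\colon(D^n,S^{n-1})\to(\UU_N(A),\UU_1(A))$ be a map, where $n\ge0$ and $N<\infty$. It suffices to deform $u$, as a map of pairs, into $\UU_1(A)$. Choose $L$ such that $u$ has propagation $\le L$ and every ball of radius $L$ has at least $(2N+1)n$ points. Apply Lemma \ref{partition} to $2L$ and $\epsilon=1/(2N)$. The sets $B_j=N_L(Y_j)$ are disjoint. Whenever $|Y_j|\ge2Nn$, move $n$ points from $Y_j$ to $Z_j$, leaving $B_j$ unchanged. Then for all $j$,
\begin{equation}\label{sizes}
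|B_j\setminus Y_j|\ge n\quad\text{and}\quad N|Z_j|\le|T_j|.
\end{equation}
Put $Y=\bigcup Y_j$ and $Z=\bigcup Z_j$.

Let $G_N$ be the product of the unitary groups of the spaces $\ell^2(B_j)^N$, and let $F_N$ be the product of the Stiefel manifolds of isometries $\ell^2(Y_j)^N\to\ell^2(B_j)^N$. We give both the supremum norm topology. Adding identities gives $G_1\subset G_N\subset\UU_N(A)$ and $F_1\subset F_N$. The factors of $F_N$ are $n$-connected by \eqref{sizes}, and they are of finitely many types. As in \cite[Lemma 3.1]{KKT1}, the Arzel\`a--Ascoli theorem shows that a map from a sphere to $F_N$ is uniformly close to a map having only finitely many different components, and so it is homotopic to such a map along short geodesics. Thus $F_N$ is $n$-connected, and so is $F_1$.

For nearby points $v,v'$ of a Stiefel manifold there is a unitary $c(v,v')$, smooth in $(v,v')$, with $c(v,v')v=v'$ and $c(v,v)=1$. Applying $c$ in every factor shows that
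\[
G_N\times F_N\to F_N\times F_N,\quad(g,v)\mapsto(v,gv)
\]
is locally trivial. The restriction of $u$ to $\ell^2(Y)^N$ is a map $v\colon(D^n,S^{n-1})\to(F_N,F_1)$, and by connectivity there is a homotopy of pairs $v_t$ from $v$ to the standard inclusion. Lifting first over $S^{n-1}$ and then over $D^n$, we obtain $g_t\colon(D^n,S^{n-1})\to(G_N,G_1)$ with $g_0=1$ and $g_tv=v_t$. After the homotopy $g_tu$, we may assume that $u$ is the identity on $\ell^2(Y)^N$.

Write $[N]=\{1,\dots,N\}$. By \eqref{sizes}, there is an involution $\tau$ of $X\times[N]$ which preserves each $T_j\times[N]$, fixes $Z\times\{1\}$ pointwise, and carries $Z\times[N]$ into $X\times\{1\}$. The unitaries $w_t=\frac{1+\tau}2+e^{\pi\sqrt{-1}t}\frac{1-\tau}2$ have uniformly bounded propagation. Over $S^{n-1}$ they commute with $u$, since there $u-1$ is supported on $Z\times\{1\}$. Thus $w_tuw_t^*$ deforms $u$ into $\UU_1(A)$.
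\end{proof}

\section{Indefinite unitary groups}\label{section indefinite}

In this section, we express $\UU_\infty(A)$ as a homotopy pullback. Let $\UU_{p,q}(R)\subset\GL_{p+q}(R)$ be the subgroup preserving the hermitian form $1_p\oplus(-1_q)$. It contains $\UU_p(R)\times\UU_q(R)$, and we include $\UU_p(R)$ as the first factor.

\subsection{Sums of squares}

The following substitute for square roots is modeled on Dritschel's theorem on strictly positive trigonometric polynomials \cite{D}.

\begin{lemma}\label{squares}
If $h\in M_q(R^P)$ satisfies $h\ge\epsilon$ for some $\epsilon>0$, then $h=x^*x$ for a rectangular matrix $x$ over $R^P$.
\end{lemma}

\begin{proof}
Only $R=A$ needs proof. Let $h$ have propagation $\le L$, and let $C_j$ be the pieces of all the members of a $2r$-cover. Put
\[
\psi_j(y)=\max\{0,1-\operatorname{dist}(y,C_j)/r\},\qquad\phi_j=\psi_j\Big/\Big(\sum_k\psi_k^2\Big)^{1/2}.
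\]
At each point at most $m+1$ of the $\psi_j$ are non-zero, and one of them equals $1$. So $y\mapsto(\phi_j(y))_j$ is a $\sqrt{2m+2}/r$-Lipschitz map to the unit sphere of $\ell^2$. Thus $\mu(y,z)=\sum_j\phi_j(y)\phi_j(z)$ tends to $1$ as $r\to\infty$, uniformly on pairs at distance $\le L$. Define $h'$ of propagation $\le L$ by $h'_{yz}=h_{yz}/\mu(y,z)$. The norm of an operator of propagation $\le L$ is at most $\sup_y|B(y,L)|$ times the supremum of the norms of its entries. Hence $h'\in M_q(A^P)$ and $h'\ge0$ for large $r$. Now
\[
h=\sum_j\phi_jh'\phi_j=h_0+\dots+h_m,
\]
where $h_i$ is the sum over the pieces of $U_i$. Each $h_i$ is positive and block diagonal with uniformly bounded blocks, so $h_i^{1/2}\in M_q(A^P)$. Let $x$ be the column of these square roots.
\end{proof}

\subsection{Cancellation}

Fix $q$. A \emph{column} over $R^P$ is a pair $v=(x,y)$, where $x$ is an $\infty\times q$ matrix with finitely many non-zero rows and $y$ is a $q\times q$ matrix. The group $\UU_{\infty,q}$ acts on columns and preserves the form
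\[
[v,v']=y^*y'-x^*x'\in M_q(R^P).
\]
We call $v$ a \emph{frame} if $[v,v]=1$. A column $(x,0)$ is \emph{new} if its non-zero rows are not used by the columns considered before it, so that it is orthogonal to all of them. By Lemma \ref{squares}, for any $h\ge\epsilon>0$ there is a new column $f$ with $[f,f]=-h$.

\begin{lemma}\label{cancellation}
If frames $v,v'$ over $R^P$ satisfy $\|[v',v]-1\|<1/2$, then $v'=gv$ for some $g\colon P\to\UU_{\infty,q}(R)$.
\end{lemma}

\begin{proof}
Suppose first that $w,w'$ are frames such that $[w,w']=c$ is a positive scalar. Then $z=w+w'$ satisfies $[z,z]=2+2c$. On the finitely many rows in use, the reflection
\[
\xi\mapsto-\xi+(1+c)^{-1}z[z,\xi]
\]
is an involution which preserves the form and sends $w$ to $w'$.

Now put $a=[v',v]-1$. Choose successively new columns $e,f$ with $[e,e]=-1$ and $[f,f]=-(1-4a^*a)$. Then
\[
w=\sqrt2\,v+2ea+f\quad\text{and}\quad w'=\sqrt2\,v'+e
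\]
are frames, and
\[
[v,w]=\sqrt2,\qquad[w',w]=2(1+a)-2a=2,\qquad[w',v']=\sqrt2.
\]
So a product of three reflections sends $v$ to $v'$.
\end{proof}

Let $W_q(R)$ be the simplicial set whose $n$-simplices are the frames $(x,y)$ over $R^{\Delta^n}$ such that $y$ is invertible over $\bar A^{\Delta^n}$.

\begin{lemma}\label{frames}
The map $W_q(R)\to\GL_q(\bar A)$, $(x,y)\mapsto y$, is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $v=(x,y)\colon S^{n-1}\to W_q(R)$ be a map, and let $\tilde y\colon D^n\to\GL_q(\bar A)$ extend $y$. We deform these data until $\tilde y$ has a lift extending $v$. Take a new column $e$ with $[e,e]=-1$. By the deformation $(\cosh t)v+(\sinh t)e$, $(\cosh t)\tilde y$, we may assume $\tilde y^*\tilde y\ge3$.

The difference between $\tilde y$ and the conical extension of $y$ vanishes on $S^{n-1}$. So it is a uniform limit of finite sums $\sum f_ia_i$, where $a_i\in M_q(R)$ and the functions $f_i$ vanish on $S^{n-1}$. After a small linear homotopy relative to $S^{n-1}$, we thus have $\tilde y\in M_q(R^{D^n})$ and $\tilde y^*\tilde y\ge2$. Choose a new column $(\tilde x,0)$ over $R^{D^n}$ with $\tilde x^*\tilde x=\tilde y^*\tilde y-1$. Then $(\tilde x,\tilde y)$ lifts $\tilde y$, and the frames $(x\cos\theta+\tilde x\sin\theta,y)$ deform $v$ to its restriction.
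\end{proof}

\begin{proposition}\label{square 1}
The following square is a homotopy pullback.
\[
\xymatrix{
\UU_\infty(A)\ar[r]\ar[d]&\UU_{\infty,\infty}(A)\ar[d]\\
\UU_\infty(\bar A)\ar[r]&\UU_{\infty,\infty}(\bar A)
}
\]
\end{proposition}

\begin{proof}
The lower right block $y$ of an element of $\UU_{\infty,q}(R)$ satisfies $y^*y\ge1$ and $yy^*\ge1$. Hence the orbit of the frame $(0,1)$ lies in $W_q(R)$. Its stabilizer is $\UU_\infty(R)$. By contracting $\Delta^n$, any $n$-simplex of $W_q(R)$ is joined to the constant simplex at any of its vertices by a norm continuous path of frames. By Lemma \ref{cancellation}, the ends of this path are in the same orbit. So the orbit of $(0,1)$ is a union of components of $W_q(R)$, and
\[
\UU_\infty(R)\to\UU_{\infty,q}(R)\to W_q(R)
\]
is a Kan fibration, not necessarily surjective. By Lemma \ref{frames}, $W_q(A)\to W_q(\bar A)$ is a weak equivalence. Thus both $\UU_\infty(A)$ and $\UU_\infty(\bar A)$ are homotopy fibers over $(0,1)\in W_q(\bar A)$. This proves the statement with $\UU_{\infty,q}$ in place of $\UU_{\infty,\infty}$, and we let $q\to\infty$.
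\end{proof}

\section{Assembly}\label{section assembly}

In this section, we recover several $K$-theory spectra of $X$ from their values on discrete spaces. All limits and colimits of spectra are homotopy ones.

\subsection{The assembly map}

Here a \emph{space} is a countable metric space of bounded geometry and finite asymptotic dimension in which infinite distances are allowed. A \emph{map} has fibers of uniformly bounded cardinality, and for each $r<\infty$ it sends pairs at distance $\le r$ to pairs at uniformly bounded distance. It is a coarse equivalence if it has an inverse up to bounded distance.

A space is \emph{discrete} if distinct points are at infinite distance, and $S^\delta$ denotes a set $S$ with this metric. Let $X\times\N$ consist of copies of $X$ at infinite distance from each other. The $r$-components of $X$ are the classes of points joined by chains with steps $\le r$, and $X_{[r]}$ is obtained by putting them at infinite distance from each other. An increasing sequence $\mathcal Y=(Y_s)$ of subspaces is a \emph{big family} if each $N_r(Y_s)$ lies in some $Y_{s'}$. Termwise unions and intersections of big families are big. For a functor $E$ we put $E(\mathcal Y)=\colim_sE(Y_s)$.

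\begin{definition}
A \emph{theory} is a functor $E$ from spaces to spectra, together with a natural map $\mathrm{tr}\colon E(X)\to E(X\times\N)$, satisfying the following.
\begin{itemize}
\item[(T1)] $E$ sends coarse equivalences to equivalences.
\item[(T2)] $E(\emptyset)=0$, and for big families $\mathcal Y,\mathcal Z$ the spectrum $E(\mathcal Y\cup\mathcal Z)$ is the pushout of $E(\mathcal Y)\leftarrow E(\mathcal Y\cap\mathcal Z)\to E(\mathcal Z)$.
\item[(T3)] $\colim_rE(X_{[r]})\to E(X)$ is an equivalence.
\item[(T4)] For each $n$, the map $\mathrm{tr}$ induces an equivalence from $E(X)$ to the cofiber of $E(X\times(\N\setminus\{n\}))\to E(X\times\N)$.
\end{itemize}
\end{definition}

Let $X_{r,p}\subset X^{p+1}$ consist of the tuples of diameter $\le r$, with the maximum metric. As $p$ varies, these form a simplicial space. For any functor $E$ on discrete spaces, define
\[
E^{\uf}(X)=\colim_r|E(X_{r,\bullet}^\delta)|.
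\]
The diagonal $X\to X_{r,p}$ is a coarse equivalence. So if $E$ is defined on all spaces and satisfies (T1), we have an \emph{assembly map}, natural in $E$ and $X$,
\[
E^{\uf}(X)\to\colim_r|E(X_{r,\bullet})|\simeq E(X).
\]
The use of transfers in the next proof is adapted from \cite{BEKW}.

\begin{proposition}\label{assembly}
The assembly map of a theory is an equivalence.
\end{proposition}

\begin{proof}
We first check that $E^{\uf}$ is a theory. Maps at bounded distance induce simplicially homotopic maps on tuples after increasing $r$, which gives (T1). Every subset of a discrete space is a constant big family, so (T2) follows from (T2) for $E$ and the relations
\[
(Y\cap Z)_{r,p}=Y_{r,p}\cap Z_{r,p},\qquad Y_{r,p}\cup Z_{r,p}\subset(Y\cup Z)_{r,p}\subset N_r(Y)_{r,p}\cup N_r(Z)_{r,p}.
\]
Condition (T3) is clear. Since $(X\times\N)_{r,p}=X_{r,p}\times\N$, the transfer of $E$ induces a transfer which satisfies (T4) and commutes with assembly. Thus the cofiber $C$ of the assembly map is a theory. It vanishes on discrete spaces, for which $X_{r,\bullet}$ is constant.

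Let $\xi\in\pi_*C(X)$. For each $n\in\N$ choose a $3n$-cover $U_{n,0},\dots,U_{n,m}$, and put $W_i=\bigcup_nU_{n,i}\times\{n\}\subset X\times\N$. For non-empty $I\subset\{0,\dots,m\}$, put
\[
W_{I,s}=\Big(\bigcap_{i\in I}N_s(W_i)\Big)_{[s]}.
\]
Repeated use of (T2), followed by (T3), gives $C(X\times\N)\simeq\colim_s\colim_IC(W_{I,s})$. So $\mathrm{tr}(\xi)$ comes from $\colim_IC(W_{I,s})$ for some $s\in\N$. Now pass to the cofiber in (T4) with $n=s$. By (T2), the image of $\mathrm{tr}(\xi)$ there comes from
\[
\colim_IC\big(W_{I,s}\cap(X\times\{s\})\big).
\]
The $s$-neighborhoods of the pieces of $U_{s,i}$ are at distance $>s$ from each other. Hence each space in this diagram has uniformly bounded $s$-components, and is coarsely equivalent to a discrete space. The colimit is therefore zero, and $\xi=0$ by (T4).
\end{proof}

\subsection{The spectrum $M_X$}

For a discrete space $S$, consider the groupoid of maps $I\to S$ with uniformly finite fibers and bijections over $S$. It is symmetric monoidal under disjoint union, and we let $\mathbf s(S)$ be the associated connective spectrum. We define
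\[
M_X=\mathbf s^{\uf}(X).
\]
This is analogous to the spectrum which Li \cite{Li} attaches to an ample groupoid.

Our groupoid is the filtered colimit, over finite partitions of $S$, of products of copies of the groupoid of finite sets, one for each part. By the Barratt--Priddy--Quillen theorem, $\mathbf s(S)$ is the corresponding colimit of finite wedges of sphere spectra. So its homology is the group $\ell^\infty(S,\Z)$ of bounded functions, in degree zero. Hence $H_*(M_X)$ is the homology of the complex $\colim_r\ell^\infty(X_{r,\bullet},\Z)$, which is $H^{\uf}_*(X)$ by definition. The following is known; compare \cite{BDGW}.

\begin{lemma}\label{dimension}
$H_p^{\uf}(X)=0$ for $p>m$. Consequently, $M_X$ has a cell structure with cells in dimensions $0,\dots,m+1$.
\end{lemma}

\begin{proof}
Shrink the pieces of an $r$-cover to a partition, and let $f\colon X\to X$ collapse each part to one of its points. Then $f$ induces the identity of $H^{\uf}_*(X)$. It sends $X_{r,\bullet}$ into the ordered simplices of a simplicial complex of dimension $\le m$ with uniformly bounded simplices. The standard natural chain equivalence between ordered and oriented chains preserves boundedness, so $f$ kills the cycles on $X_{r,p}$ for $p>m$.
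\end{proof}

Let $\V(X)$ be the additive $*$-category whose objects are the maps $I\to X$ from sets $I$ with uniformly finite fibers. Its morphisms are the bounded operators $\ell^2(I)\to\ell^2(I')$ whose propagation, measured in $X$, is finite. Let $\bar\V(X)$ be its norm completion, and define $\V(X)^P$ and $\bar\V(X)^P$ by taking families of morphisms as in Section \ref{section stability}. Every object is a summand of a finite sum of copies of the object $X$, so these categories are Morita equivalent to $A^P$ and $\bar A^P$. They are functorial in $X$, and maps at bounded distance induce unitarily isomorphic functors. The assignment $I\mapsto I\times\N$, $T\mapsto T\otimes1$ defines transfers. For discrete $S$ we have $\V(S)=\bar\V(S)$.

Let $\kk(X)$ be the connective topological $K$-theory spectrum of $\bar\V(X)$. Explicitly, we group complete the groupoid of projections and unitary isomorphisms in $\bar\V(X)^{\Delta^n}$, and realize in $n$. It is a $ku$-module. By Bott periodicity it is the connective cover of the periodic spectrum $\mathbf K(X)=KU\wedge_{ku}\kk(X)$, whose homotopy groups are the topological $K$-groups of $\bar A$.

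\begin{proposition}\label{topological K}
The assembly map of $\kk$ is identified with the canonical map
\[
\alpha\colon ku\wedge M_X\to\tau_{\ge0}(KU\wedge M_X).
\]
\end{proposition}

\begin{proof}
The functor $\mathbf K$ is a theory. Indeed, (T1) and (T4) are clear, and (T3) is the continuity of $K$-theory. A big family determines an ideal of $\bar A$, and unions and intersections of families give sums and intersections of ideals. So (T2) is the Mayer--Vietoris sequence as in \cite{HRY}. Thus $\mathbf K^{\uf}(X)\simeq\mathbf K(X)$.

For discrete $S$, the functor $I\mapsto\ell^2(I)$ gives a natural map $\mathbf s(S)\to\kk(S)$. The topological $K$-groups of $\ell^\infty(S)$ are $\ell^\infty(S,\Z)$ and $0$, so the induced maps $ku\wedge\mathbf s(S)\to\kk(S)$ and $KU\wedge\mathbf s(S)\to\mathbf K(S)$ are equivalences. Taking colimits proves the statement.
\end{proof}

\subsection{Hermitian $K$-theory}

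Let $\mathcal C$ be a complex additive $*$-category, for example the category of finitely generated free modules over a unital $*$-algebra. Its perfect complexes carry a duality, and \cite{CDH} associates with them a genuine $C_2$-spectrum $\KR(\mathcal C)$. The underlying spectrum is the connective algebraic $K$-theory $K(\mathcal C)$ of the idempotent completion. The fixed point spectrum is the Grothendieck--Witt spectrum $\GW(\mathcal C)$, which agrees with that of \cite{S2} as $2$ is invertible. We use the following facts.
\begin{itemize}
\item[(H1)] $K$ and $\GW$ commute with filtered colimits, and send duality preserving Verdier sequences to fiber sequences \cite[Section 4]{CDH}, \cite[Section 6]{S2}.
\item[(H2)] (Karoubi periodicity) There is a natural equivalence $S^{4\sigma}\wedge\KR(\mathcal C)\simeq S^4\wedge\KR(\mathcal C)$, where $\sigma$ is the sign representation \cite[Section 4]{CDH}.
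\item[(H3)] The connective cover of $\GW(\mathcal C)$ is the group completion of the groupoid of unimodular hermitian forms in the idempotent completion. For $i<0$, $\pi_i\GW(\mathcal C)$ is the projective $L$-group $L_i(\mathcal C)$ \cite[Appendix A and Section 7]{S2}.
\item[(H4)] For a unital complex $C^*$-algebra $B$, the positive and the negative definite forms give $K_0(B)\oplus K_0(B)\cong\pi_0\GW(B)$, and $L_i(B)$ is naturally isomorphic to the $i$-th topological $K$-group of $B$. This is due to Karoubi \cite{K}, Miller and Rosenberg; see \cite{LNS}.
\end{itemize}

\begin{lemma}\label{negative K}
For a set $S$, the negative algebraic $K$-groups of $C(\Delta^n,\ell^\infty(S))$ vanish.
\end{lemma}

\begin{proof}
The algebra is $C(\Delta^n\times\beta S)$. By Corti\~nas and Thom \cite[Theorem 1.2]{CT}, $K_i(C(-))$ is homotopy invariant on compact Hausdorff spaces for $i<0$, so we may assume $n=0$. Any class comes from a finitely generated subalgebra of $C(\beta S)$, which is the coordinate ring of an affine algebraic set. The intersection of this set with a large closed ball is a compact polyhedron $P$, and the class is pulled back along a map $\beta S\to P$. As $\beta S$ is totally disconnected, this map is homotopic to one with finite image. The claim now follows from $K_i(\CC)=0$.
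\end{proof}

\begin{proposition}\label{hermitian assembly}
For each $n$, the assembly maps of $K(\V(X)^{\Delta^n})$ and $\GW(\V(X)^{\Delta^n})$ are equivalences.
\end{proposition}

\begin{proof}
We omit the superscript $\Delta^n$. For $K$, $\GW$ and nonconnective algebraic $K$-theory $\mathbb K$, conditions (T1) and (T4) are clear, and (T3) holds because $\V(X)=\bigcup_r\V(X_{[r]})$. Given big families, the splitting of objects along their members makes
\[
\V(\mathcal Y\cap\mathcal Z)\subset\V(\mathcal Y)\quad\text{and}\quad\V(\mathcal Z)\subset\V(\mathcal Y\cup\mathcal Z)
\]
Karoubi filtrations. The $*$-functor between the two quotients is clearly full and essentially surjective. It is faithful, since a morphism between objects over $Y_s$ which factors through an object over $Z_t$ is supported on some $Y_s\cap N_r(Z_t)$. A Karoubi filtration induces a sequence of categories of perfect complexes which is exact up to direct summands, and a fiber sequence in $\mathbb K$ \cite{CP,S1}. So $\mathbb K(\V(-))$ is a theory. By Proposition \ref{assembly} and Lemma \ref{negative K}, it is connective on every space.

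It follows that $K_0$ of the middle term surjects onto $K_0$ of the idempotent completion of the quotient, for both filtrations. By Thomason's classification of dense subcategories \cite{T}, the two sequences of perfect complexes are therefore Verdier sequences. Now (H1) gives (T2) for $K$ and $\GW$, and Proposition \ref{assembly} applies.
\end{proof}

\section{Proof of Theorem \ref{main 3}}\label{section proof}

In this section, we rewrite the square of Proposition \ref{square 1} in terms of spectra, replace its right column by homotopy fixed points, and compute the pullback.

\subsection{From groups to spectra}

Following the construction for Banach algebras in \cite[Section 10]{S2}, put
\[
\KR^t(X)=|\KR(\V(X)^{\Delta^\bullet})|,\qquad\overline{\KR}{}^t(X)=|\KR(\bar\V(X)^{\Delta^\bullet})|.
\]
We denote the underlying spectra by $K^t,\overline K{}^t$ and the fixed point spectra by $\GW^t,\overline{\GW}{}^t$; both operations commute with realization. Positive and negative definite forms give natural maps $\epsilon_\pm\colon\kk\to\overline{\GW}{}^t$. Let $\Omega_0^\infty$ denote the base point component of $\Omega^\infty$.

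\begin{lemma}\label{groups}
There are weak homotopy equivalences
\[
B\UU_{\infty,\infty}(A)\simeq\Omega_0^\infty\GW^t(X),\qquad B\GL_\infty(A)\simeq\Omega_0^\infty K^t(X),
\]
similar ones for $\bar A$, and $B\UU_\infty(\bar A)\simeq\Omega^\infty_0\kk(X)$. Under them, the inclusions of groups correspond to completion, to $\epsilon_\pm$ and to forgetting forms.
\end{lemma}

\begin{proof}
The map $\GW(R)\to\GW(R^{\Delta^n})$ is split by evaluation at a vertex. For $R=\bar A$, its cofiber has no homotopy in degrees $\le0$, by (H3) and (H4). This applies in particular to discrete spaces, so by Proposition \ref{hermitian assembly} it also holds for $R=A$. Hence $\tau_{\le0}\GW(R^{\Delta^\bullet})$ is a constant simplicial spectrum. Since $\Omega^\infty$ commutes with realization of connective spectra, we get
\[
|\Omega^\infty_0\GW(R^{\Delta^\bullet})|\simeq\Omega_0^\infty|\GW(R^{\Delta^\bullet})|.
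\]
The forms $1_q\oplus(-1_q)$ are cofinal among unimodular hermitian forms. By (H3) and the group completion theorem, there is a natural acyclic map from the classifying space of the group of $n$-simplices of $\UU_{\infty,\infty}(R)$ to $\Omega^\infty_0\GW(R^{\Delta^n})$. Realization preserves acyclic maps, so
\[
B\UU_{\infty,\infty}(R)\to\Omega_0^\infty|\GW(R^{\Delta^\bullet})|
\]
is acyclic. The group $\pi_0(\UU_{\infty,\infty}(R))$ is abelian, because two matrices commute after one of them is conjugated by a suitable element of the connected group $\UU(\infty)\times\UU(\infty)$. An acyclic map whose source has abelian fundamental group is a weak equivalence. The same argument, with $K_0$ in place of the non-positive homotopy groups of $\GW$, treats the other groups. The compatibilities follow from the naturality of group completion.
\end{proof}

Polar decomposition in $\bar A$ retracts $\GL_p(\bar A)$ onto $\UU_p(\bar A)$, and $\UU_{p,q}(\bar A)$ onto $\UU_p(\bar A)\times\UU_q(\bar A)$. So by Lemma \ref{groups} and (H4),
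\begin{equation}\label{cover}
(\epsilon_+,\epsilon_-)\colon\kk\vee\kk\to\overline{\GW}{}^t
\end{equation}
is a connective cover. For the same reason, the composite of $\epsilon_+$ with $\overline{\GW}{}^t\to(\overline K{}^t)^{hC_2}$ is adjoint to a natural equivalence
\begin{equation}\label{trivial action}
\kk\simeq\overline K{}^t
\end{equation}
of spectra with $C_2$-action, where the action on $\kk$ is trivial.

\subsection{Homotopy fixed points}

A spectrum is \emph{bounded above} if its homotopy groups vanish in large degrees.

\begin{lemma}\label{bounded}
The $C_2$-map $K^t(X)\to\overline K{}^t(X)$ is identified with $\alpha$, with the trivial actions. Its fiber is bounded above, and so is the fiber of $\GW^t(X)\to\overline{\GW}{}^t(X)$.
\end{lemma}

\begin{proof}
The assembly maps of $K^t$ and $\GW^t$ are equivalences by Proposition \ref{hermitian assembly}, and $\V=\bar\V$ on discrete spaces. So by naturality, the two maps in question are identified with the assembly maps of $\overline K{}^t$ and $\overline{\GW}{}^t$, the first one equivariantly. The first claim follows from \eqref{trivial action} and Proposition \ref{topological K}. The fiber $\Phi$ of $\alpha$ lies in a fiber sequence
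\begin{equation}\label{Phi}
\Sigma^{-2}\tau_{<0}(KU\wedge M_X)\to\Phi\to\mathbf f\wedge M_X,
\end{equation}
so it is bounded above by Lemma \ref{dimension}.

Put $G=\tau_{<0}\overline{\GW}{}^t$. In view of \eqref{cover}, it remains to show that $G^{\uf}(X)$ is bounded above. For discrete $S$ and $i<0$ we have $\pi_iG(S)=L_i(\V(S))$. This is zero for odd $i$ by (H4). For even $i$, periodicity and multiplication of forms by $\sqrt{-1}$ identify it with $L_0(\V(S))$, which is $\ell^\infty(S,\Z)$ by the signature. These identifications are natural in $S$. So the skeletal spectral sequence converging to $\pi_{p+i}G^{\uf}(X)$ has $E^2_{p,i}=H^{\uf}_p(X)$ for even $i<0$, and $E^2_{p,i}=0$ otherwise. We conclude by Lemma \ref{dimension}.
\end{proof}

The next proof plays periodicity against boundedness, as does the proof of \cite[Theorem C]{LNS}.

\begin{proposition}\label{square 2}
The following square is a homotopy pullback.
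\[
\xymatrix{
\GW^t(X)\ar[r]\ar[d]&K^t(X)^{hC_2}\ar[d]\\
\overline{\GW}{}^t(X)\ar[r]&\overline K{}^t(X)^{hC_2}
}
\]
\end{proposition}

\begin{proof}
For a genuine $C_2$-spectrum $E$, let $\Theta(E)$ be the fiber of $E^{C_2}\to E^{hC_2}$. The functor $\Theta$ is exact and vanishes on $C_{2+}\wedge E$. So the cofiber sequence $C_{2+}\to S^0\to S^\sigma$ gives $\Theta(E)\simeq\Theta(S^\sigma\wedge E)$. Now let $E$ be the fiber of $\KR^t(X)\to\overline{\KR}{}^t(X)$, so that $\Theta(E)$ is the total fiber of the square. By (H2),
\[
\Theta(E)\simeq\Theta(S^{4\sigma}\wedge E)\simeq\Sigma^4\Theta(E).
\]
By Lemma \ref{bounded}, $E^{C_2}$ and $E^{hC_2}$ are bounded above, hence so is $\Theta(E)$. Thus $\Theta(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
Let $Q$ be the pullback of $\GW^t(X)\to\overline{\GW}{}^t(X)\xleftarrow{\epsilon_+}\kk(X)$. By Proposition \ref{square 1} and Lemma \ref{groups}, $\UU_\infty(A)\simeq\Omega^{\infty+1}Q$ as loop spaces. By Proposition \ref{square 2} and Lemma \ref{bounded}, $Q$ is also the pullback of
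\[
F(\RP^\infty_+,ku\wedge M_X)\xrightarrow{\alpha_*}F(\RP^\infty_+,\kk(X))\leftarrow\kk(X).
\]
By the definition of \eqref{trivial action}, the right arrow is the inclusion of the constant maps. For any spectrum $E$, constant maps and based maps give a natural splitting $F(\RP^\infty_+,E)\simeq E\vee F(\RP^\infty,E)$. Therefore
\begin{equation}\label{Q}
Q\simeq(ku\wedge M_X)\vee F(\RP^\infty,\Phi).
\end{equation}
By \eqref{Phi}, replacing $\Phi$ by $\mathbf f\wedge M_X$ does not change $\Omega^\infty Q$. Finally, consider the canonical map $\mathbf t\wedge M\to F(\RP^\infty,\mathbf f\wedge M)$. It is an equivalence if $M$ is a wedge of spheres of one dimension, since $\mathbf f$ is bounded above and so each homotopy group is computed on a finite skeleton of $\RP^\infty$. By Lemma \ref{dimension} and exactness, it is an equivalence for $M=M_X$. This proves the formula for $\UU_\infty(A)$, and Proposition \ref{stability} gives it for $\mathcal U(X)$.
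\end{proof}

\section{Proofs of Theorems \ref{main 1} and \ref{main 2}}\label{section lattice}

In this section, we evaluate the formula of Theorem \ref{main 3} on $\Z^d$. We write $H_p=H_p^{\uf}(\Z^d)$ and $M=M_{\Z^d}$.

\subsection{The spectra $M$ and $\mathbf t$}

The following lemma extends \cite[Proposition 5.3]{KKT1}; see \cite{FA} for the corresponding computation in $K$-theory.

\begin{lemma}\label{homology}
We have $H_d\cong\Z$ and $H_p=0$ for $p>d$. For $0\le p<d$, the group $H_p$ is a $\Q$-vector space of dimension $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Z^d$ and $\Lambda=\ell^\infty(\Gamma,\Z)$. The uniformly finite chain complex is the bar complex of $\Gamma$ with coefficients in $\Lambda$, so $H_p\cong H^{d-p}(\Gamma;\Lambda)$ by Poincar\'e duality. This gives the first sentence. For $k\ge1$, consider the exact sequence
\[
0\to\Lambda\xrightarrow{k}\Lambda\to\Map(\Gamma,\Z/k)\to0.
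\]
The last module is coinduced, and the map onto it induces the surjection $\Z\to\Z/k$ on invariants. So $k$ acts bijectively on $H^j(\Gamma;\Lambda)$ for $j>0$.

Clearly $|H_p|\le2^{\aleph_0}$. For $\theta\in\mathbb R$, the function $f_\theta(x)=\lfloor\theta(x_d+1)\rfloor-\lfloor\theta x_d\rfloor$ is invariant under $\Z^p\times0$ when $p<d$, and so defines a class $[\Z^p]\otimes f_\theta\in H_p$. An invariant mean sends this class to $\theta[\Z^p]\in H_p(\Gamma;\mathbb R)$. Hence these classes are all different.
\end{proof}

\begin{lemma}\label{splitting}
There is an equivalence $M\simeq S^d\vee\bigvee_{p<d}\Sigma^pH(H_p)$, where $H(-)$ is the Eilenberg--MacLane spectrum.
\end{lemma}

\begin{proof}
Let $M'$ be the wedge over $p<d$. Rationalization followed by projection gives a map $M\to M'$ which is an isomorphism in homology below degree $d$. Its fiber is bounded below and has the homology of $S^d$, so it is $S^d$. A rational Eilenberg--MacLane spectrum is a Moore spectrum, so $M'$ has a cell structure of dimension $\le d$. Thus the connecting map $M'\to S^{d+1}$ is null-homotopic.
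\end{proof}

\begin{lemma}\label{pi(t)}
For $k\ge1$ we have $\pi_{-2k-3}(\mathbf t)\cong\Z/2^k$. All other homotopy groups of $\mathbf t$ vanish.
\end{lemma}

\begin{proof}
Put $J=\tau_{\le-2}KU=\Sigma\mathbf f$, so that $\pi_{-j-1}(\mathbf t)=\widetilde J^j(\RP^\infty)$. The Atiyah--Hirzebruch spectral sequences for $J$ and $KU$ on $\RP^\infty$ and $\RP^{2k}$ are concentrated in even total degrees, so they collapse. They show that $\widetilde J^j(\RP^\infty)=0$ unless $j=2k+2$ with $k\ge1$, and that both maps
\[
\widetilde J^{2k+2}(\RP^\infty)\to\widetilde J^{2k+2}(\RP^{2k})\leftarrow\widetilde{KU}{}^{2k+2}(\RP^{2k})
\]
are isomorphisms. The last group is $\Z/2^k$ by \cite[Theorem 7.3]{A}.
\end{proof}

\subsection{The decomposition of $\mathcal U(\Z^d)$}

\begin{proof}[Proofs of Theorems \ref{main 1} and \ref{main 2}]
For a $\Q$-vector space $V$ we have $ku\wedge HV\simeq\bigvee_{j\ge0}\Sigma^{2j}HV$, and $\mathbf t\wedge HV=0$ by Lemma \ref{pi(t)}. So Lemma \ref{splitting} gives
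\[
\Sigma^{-1}(ku\vee\mathbf t)\wedge M\simeq\Sigma^{d-1}ku\vee\Sigma^{d-1}\mathbf t\vee\bigvee_{p<d,\ j\ge0}\Sigma^{p+2j-1}H(H_p).
\]
By Theorem \ref{main 3}, applying $\Omega^\infty$ yields $\mathcal U(\Z^d)$ as a loop space. The first summand gives $E_d$, and the last gives the weak product of the spaces $K(V_{d,n},n)$. Since $\Sigma^{d-1}\mathbf f=\tau_{\le d-4}\Sigma^{d-2}KU$, the second gives $T_d$. This proves Theorem \ref{main 2}. Taking homotopy groups and using Lemma \ref{pi(t)}, we obtain Theorem \ref{main 1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comparison}]
(1) By \cite[Theorem 1.1]{KKT2}, $\UU_1(\bar A)\simeq\UU_\infty(\bar A)$. So the inclusion is obtained by applying $\Omega^{\infty+1}$ to $Q\to\kk(\Z^d)$, which is $\alpha$ on the first summand of \eqref{Q} and zero on the second. If $d\le2$, then $\Phi$ has homotopy only in negative degrees, so the inclusion is a weak equivalence. If $d\ge3$, let $M_3$ be the summand in Lemma \ref{splitting} with homology in degree $3$. Then $\pi_1(ku\wedge M_3)=0$, whereas $\pi_1(KU\wedge M_3)\cong H_3\ne0$. So the inclusion is not surjective on $\pi_0$.

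(2) By Lemma \ref{groups}, the inclusion into $\GL_\infty(A)$ corresponds to the projection of \eqref{Q} onto the first summand. Its homotopy fiber is $T_d$, which is weakly contractible exactly for $d\le5$ by Lemma \ref{pi(t)}.
\end{proof}

\begin{remark}
Apart from the dimension count, Lemma \ref{homology} used only Poincar\'e duality. So Theorems \ref{main 1} and \ref{main 2} remain true with $\Z^d$ replaced by the fundamental group of any closed orientable aspherical $d$-manifold, provided that this group has finite asymptotic dimension.
\end{remark}

\end{document}
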